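\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lem]{Definition}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PL}{\mathcal{PL}}

\begin{document}

\title{Divergence of Kleinian surface groups by counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohshika proved that Kleinian surface groups diverge when their two end invariants tend to maximal connected laminations with a common support. We give a short proof which involves no limit manifold and rests on the fact that a hyperbolic triangle has area at most $\pi$. It shows that the length of every non-peripheral simple closed curve tends to infinity.
\end{abstract}

\subjclass[2020]{57K32, 30F40}
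\keywords{Kleinian group, deformation space, end invariant}

\maketitle

\section{Introduction}

Let $S$ be an oriented hyperbolic surface of finite area. Its deformation space $AH_p(S)$ consists of the conjugacy classes of faithful discrete representations of $\pi_1(S)$ in $PSL_2\mathbf{C}$ which send peripheral elements to parabolics. A group in this space without accidental parabolics has two end invariants, each of them a point of the Teichm\"uller space or a projective lamination. One would like to tell from these invariants whether a sequence of groups converges.

Thurston's double limit theorem \cite{Th2} provides a convergent subsequence of quasi-Fuchsian groups when the two invariants tend to laminations which together fill $S$. Ohshika \cite[Theorem 3.1]{Oh1} proved that the groups diverge when the two limits are maximal and connected and have the same support. Equality of the supports is not enough by itself: in an example of Anderson--Canary \cite{AC}, the groups converge although both invariants tend to one simple closed curve. In this paper we give a new proof of Ohshika's theorem, allowing cusps, degenerate ends and different transverse measures on the two limits, as he does.

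The original proof develops an argument from Thurston's notes \cite{Th1}. It uses the continuity of the length function to find a degenerate end in a supposed algebraic limit, and the covering theorem to embed this end in a geometric limit. An interpolation of pleated surfaces then realizes the ending lamination, which is impossible. More general theorems were later proved by Ohshika \cite{Oh2} and by Brock--Bromberg--Canary--Minsky \cite[Theorem 1.1]{BBCM}, in both cases by means of the model manifolds from the proof of the ending lamination conjecture. Complete convergence criteria are due to Ito \cite{It} for the once-punctured torus and to Brock--Bromberg--Canary--Lecuire \cite{BBCL} in general.

We use none of these tools. We work in a single manifold far along the sequence, and estimate in two ways the area of a collection of triangles near a closed geodesic. Apart from the structure theorem which defines the end invariants, we need only basic facts on measured laminations, Margulis' lemma and Koebe's one-quarter theorem. The argument shows that every non-peripheral simple closed curve becomes long. This can also be deduced from \cite[Theorem 1.2]{BBCM} and Klarreich's description of the boundary of the curve complex \cite{Kl}, so our contribution is the proof.

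Several ingredients have earlier sources. Straightening simplices is the device of Gromov and Thurston \cite[Chapter 6]{Th1}. Bounding by its area how often a homotopy crosses a closed geodesic is the idea of Bonahon's intersection lemma \cite[Proposition 3.4]{Bo}. Lemma \ref{curves} is a variant of \cite[Lemma 4.1]{Oh1}. Lemma \ref{shrink} is well known, and is contained in the description of orbit closures by Lindenstrauss--Mirzakhani \cite{LM}. We prove both lemmas here.

\section{Preliminaries}

We write $\sigma_0$ for the given metric on $S$. A \emph{curve} is an essential non-peripheral simple closed curve, represented by its geodesic once a hyperbolic metric is specified. For a given metric, all curves lie in one compact subset of $S$. There is a constant $B$, depending only on $S$, such that every hyperbolic structure has a curve of length at most $B$ (Bers' constant).

For the following facts on laminations, see \cite{CB,FLP,PH} and \cite[\S2]{Th2}. A geodesic in the universal cover $\HH^2$ of $S$ is a pair of points on the circle at infinity, and this description does not depend on the metric. We regard a compactly supported measured lamination as a $\pi_1(S)$--invariant measure on the space of geodesics. A curve then corresponds to the counting measure on its lifts. These laminations, including $0$, form the space $\ML(S)$ with the weak topology, and its projectivization is $\PL(S)$. The length $\ell_\sigma$ for a hyperbolic metric $\sigma$ and the intersection number $\iota$ are continuous and homogeneous on $\ML(S)$. The set $\{\ell_{\sigma_0}=1\}$ is compact. A sequence tends to $0$ if its intersection number with each curve does.

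A measured lamination is \emph{maximal and connected} if its support is connected and is not properly contained in the support of another measured lamination. As in \cite{Oh1}, a single curve is not counted as such. (This matters only for the once-punctured torus and the four-punctured sphere. The exclusion is necessary because of the Anderson--Canary example; see \cite{It}.) If $\lambda$ is maximal and connected, then it has no atoms and each half-leaf is dense in it. Every non-zero $\lambda'$ with $\iota(\lambda,\lambda')=0$ has the same support as $\lambda$, so every curve crosses $\lambda$. In $\HH^2$, only countably many leaves, the sides of the complementary regions, share an endpoint with another leaf.

We need one property of the Thurston compactification of the Teichm\"uller space $\mathcal{T}(S)$, taken from \cite[Theorem 2.2]{Th2}; see also \cite[Expos\'e 8]{FLP}.

\begin{prop}[Thurston]\label{compactification}
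If $g_i\in\mathcal{T}(S)$ converges to $[\mu]\in\PL(S)$, then there are measured laminations $\mu_i\to\mu$ and positive numbers $t_i\to0$ such that $\iota(\mu_i,a)\le t_i\,\ell_{g_i}(a)$ for every curve $a$.
\end{prop}

We denote a point of $AH_p(S)$ by $(\Gamma,\phi)$, where $\phi\colon\pi_1(S)\to\Gamma$ is the marking. We put $M=\HH^3/\Gamma$ and $\overline M=(\HH^3\cup\Omega)/\Gamma$, where $\Omega$ is the region of discontinuity. End invariants are defined through the following result of \cite{Ma,Th1,Bo}.

\begin{prop}[Marden, Thurston, Bonahon]\label{product}
Suppose that $(\Gamma,\phi)$ has no accidental parabolics. Then there is a homeomorphism $\overline M\cong S\times I$ inducing $\phi$, where $I$ is an interval with $0$ in its interior, such that each cusp neighbourhood in $M$ contains a neighbourhood of the corresponding puncture of $S\times\{0\}$. One of the following holds for the upper end, and likewise for the lower end.
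\begin{enumerate}
\item The end is geometrically finite. Then $I$ contains its upper endpoint, and the corresponding boundary surface is $\Omega^+/\Gamma$ for a simply connected component $\Omega^+$ of $\Omega$.
\item The end is degenerate. Then $I$ does not contain its upper endpoint, and there is a sequence of curves whose closed geodesics in $M$ eventually lie above any given level $S\times\{t\}$. These curves converge projectively to a measured lamination, whose support depends only on the end.
\end{enumerate}
\end{prop}

The upper end invariant $\chi$ is the Poincar\'e metric of $\Omega^+/\Gamma$ in case (1). In case (2) it is the projective class of a measured lamination with the support just described. The lower end invariant $\upsilon$ is defined in the same way.

\section{The main theorem}

\begin{thm}\label{main}
Let $(\Gamma_i,\phi_i)\in AH_p(S)$ be groups without accidental parabolics, with end invariants $(\chi_i,\upsilon_i)$. Suppose that $\chi_i\to[\mu]$ and $\upsilon_i\to[\nu]$, each in the Thurston compactification or in $\PL(S)$, where $\mu$ and $\nu$ are maximal and connected and have the same support. Then for every curve $c$ the translation length of $\phi_i(c)$ tends to infinity. In particular, no subsequence of $\{(\Gamma_i,\phi_i)\}$ converges in $AH_p(S)$.
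\end{thm}

The last assertion follows from the preceding one, since traces are bounded along a convergent sequence.

We outline the proof. Suppose that $\phi_i(c)$ has bounded translation length, and consider the unit tube about its axis. Take a curve $a$ from the upper end and a curve $b$ from the lower end, both close to the common limit lamination. Attach to $S$ an annulus going up from $a$ and an annulus going down from $b$, and straighten this complex into geodesic triangles. The surface needs only a bounded number of triangles. If its triangulation is well chosen, each annulus needs very few triangles compared with the number of times its curve crosses $c$.

Now take disjoint lifts of $a$ and $b$ crossing the axis of $c$ in $\HH^2$. The strip between them, together with the half-plane above the first and the half-plane below the second, forms a wall. The wall must cut across the tube, so it has a definite area there. For a good choice of lifts the half-planes contribute little, so the strip must contribute a definite amount. Since lifts of $a$ and $b$ alternate many times along $c$, there are many disjoint such strips, and the surface does not have enough area for all of them.

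\section{Tubes and curves near the ends}

We argue by contradiction. Passing to a subsequence, we assume from now on that there are a curve $c$ and a constant $L$ such that each $\phi_i(c)$ has translation length at most $L$. Here $c$ also denotes an element of $\pi_1(S)$ representing the curve, and $\tilde c$ is its axis in $\HH^2$.

The element $\phi_i(c)$ is loxodromic, because there are no accidental parabolics. Let $V_i\subset\HH^3$ be the closed $1$--neighbourhood of its axis, and let $U_i$ be the compact image of $V_i$ in $M_i=\HH^3/\Gamma_i$. Since $c$ is primitive, the stabilizer of $V_i$ in $\Gamma_i$ is generated by $\phi_i(c)$. We reparametrize the interval in Proposition \ref{product} so that
\[
U_i\subset S\times(-1,1)\subset\overline M_i=S\times I_i\subset S\times\RR ,
\]
where the endpoint of $I_i$ is $\pm1$ at a geometrically finite end and $\pm\infty$ at a degenerate end.

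\begin{lem}\label{overlap}
There is a constant $m$, depending only on $L$, such that no point of $\HH^3$ lies in more than $m$ distinct $\Gamma_i$--translates of $V_i$.
\end{lem}

\begin{proof}
Fix a Margulis constant $\epsilon_0$, and call a point of $\HH^3$ thin if some non-trivial element of $\Gamma_i$ moves it less than $\epsilon_0$. Each component of the thin set has an abelian stabilizer.

Suppose that $x$ lies in $p\ge2$ translates. They give conjugates $\gamma_1,\dots,\gamma_p$ of $\phi_i(c)$ with distinct axes, each moving $x$ at most $L+2$. If $x$ is thin, then $\gamma_1$ and $\gamma_2$ cannot both preserve its component, since they do not commute. Hence in any case there is a point $y$ within $L+2$ of $x$ which is not thin. The points $\gamma_j y$ are $\epsilon_0$--separated and lie within $3(L+2)$ of $y$, so a volume comparison bounds $p$.
\end{proof}

A \emph{polygon} in $\overline M_i$ is a loop consisting of finitely many geodesic sides, whose vertices may lie on the conformal boundary. Put $k=10B+1$.

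\begin{define}\label{upper}
A curve $a$ is \emph{upper} for $M_i$ if $a\times\{1\}$ is homotopic in $\overline M_i\setminus U_i$ to a polygon with at most $k$ sides. It is \emph{lower} if the same holds for $a\times\{-1\}$.
\end{define}

\begin{lem}\label{curves}
After passing to a subsequence, there are upper curves $a_i$ and lower curves $b_i$ for $M_i$, and positive numbers $r_i,s_i\to0$, such that $r_ia_i\to\mu'$ and $s_ib_i\to\nu'$ in $\ML(S)$, where $\mu'$ and $\nu'$ have the same support as $\mu$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat the upper ends, and we may assume that they are all of one type. We first find upper curves $a_i$ and measured laminations $\mu_i\to\mu$ with
\begin{equation}\label{small}
\iota(\mu_i,a_i)/\ell_{\sigma_0}(a_i)\to0 .
\end{equation}

If the ends are degenerate, let $\mu_i\to\mu$ represent $\chi_i$. Choose $a_i$ so far along the sequence in Proposition \ref{product}(2) that its closed geodesic lies above $S\times\{1\}$ and the ratio in \eqref{small} is less than $1/i$. This geodesic is a polygon with one side, and is homotopic to $a_i\times\{1\}$ within $S\times[1,\infty)$. Thus $a_i$ is upper.

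If the ends are geometrically finite, choose $a_i$ with $\ell_{\chi_i}(a_i)\le B$. Proposition \ref{compactification} gives \eqref{small}. To see that $a_i$ is upper, divide its Poincar\'e geodesic on $S\times\{1\}$ into at most $k$ arcs of length at most $1/10$. Let $\beta\subset\Omega^+$ be a lift of one of them. We claim that the hyperbolic convex hull of $\beta$ misses every translate of $V_i$.

Use upper half-space coordinates $(z,t)$ in which the axis of the translate joins $0$ to $\infty$ and $\beta$ starts at $1$. The translate is then $\{|z|\le t\sinh1\}$. Since $\Omega^+$ is simply connected and omits $0$ and $\infty$, Koebe's theorem shows that its Poincar\'e metric is at least $|dz|/(2|z|)$. Hence $|z-1|\le e^{1/5}-1<1/4$ on $\beta$. The hull of $\beta$ therefore lies in the Euclidean half-ball of radius $1/4$ about $1$, where $|z|\ge3t$. This proves the claim. Homotoping each arc within its hull to the geodesic joining its endpoints, we see that $a_i$ is upper.

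Now put $r_i=1/\ell_{\sigma_0}(a_i)$. Along a subsequence, $r_ia_i$ converges to some $\mu'\ne0$. By \eqref{small} we have $\iota(\mu,\mu')=0$, so $\mu'$ has the same support as $\mu$. In particular it is not a weighted curve. As there are only finitely many curves of bounded length, $r_i\to0$.
\end{proof}

The next lemma will let us choose a triangulation which $a_i$ and $b_i$ rarely cross.

\begin{lem}\label{shrink}
Let $\lambda$ be maximal and connected. For every $\epsilon>0$ there is a homeomorphism $h$ of $S$ such that the metric $\sigma=h^*\sigma_0$ satisfies $\ell_\sigma(\lambda)<\epsilon$.
\end{lem}

\begin{proof}
Take geodesic arcs $J_j$ crossing $\lambda$, with endpoints off $\lambda$, whose measures $\lambda(J_j)$ tend to $0$. Since half-leaves are dense, $J_j$ cuts $\lambda$ into compact arcs. These are disjoint essential arcs in the surface obtained by slitting $S$ along $J_j$, so they form a number of parallel families which is bounded in terms of $S$. Thus $\lambda$ lies in a subsurface $N_j$ consisting of a disc, obtained by thickening $J_j$, and boundedly many bands whose cores are segments of leaves.

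As every curve crosses $\lambda$, the components of $S\setminus N_j$ are discs and once-punctured discs. Up to homeomorphism of $S$, there are therefore only finitely many possibilities for $N_j$ with its decomposition. After passing to a subsequence, we have homeomorphisms $h_j$ of $S$ taking the disc and bands of $N_j$ to those of $N_1$.

Any curve $d$ is homotopic to a loop in $N_1$, passing through the bands $p$ times, say. Then $h_j^{-1}(d)$ is homotopic to a loop made of $p$ segments of leaves and $p$ subarcs of $J_j$. Hence $\iota(h_j(\lambda),d)\le p\,\lambda(J_j)\to0$. It follows that $h_j(\lambda)\to0$ in $\ML(S)$, and so $\ell_{h_j^*\sigma_0}(\lambda)=\ell_{\sigma_0}(h_j(\lambda))\to0$.
\end{proof}

\section{Proof of the main theorem}

Fix a geodesic triangulation of $(S,\sigma_0)$, taken to be ideal if $S$ has cusps, and let $n$ be its number of triangles. Since all curves lie in a compact set, there is a constant $C$ such that any curve $a$ can be divided into at most $C\ell_{\sigma_0}(a)$ segments, each contained in one triangle. For a metric $\sigma=h^*\sigma_0$, we pull the triangulation back by $h$. \emph{The constants $n$ and $C$ are then the same for all such metrics.}

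In the next three lemmas we fix one such metric $\sigma$ and one index $i$, which we drop from the notation. We represent $a=a_i$ and $b=b_i$ by their $\sigma$--geodesics, and consider the complex
\[
Y=\bigl(S\times\{0\}\bigr)\cup\bigl(a\times[0,\infty)\bigr)\cup\bigl(b\times(-\infty,0]\bigr)\subset S\times\RR .
\]
We call these three parts the surface, the upper annulus and the lower annulus. Let $\tilde Y$ be the preimage of $Y$ in $\HH^2\times\RR$. The inclusion $\overline M\subset S\times\RR$ identifies $\HH^3\cup\Omega$ equivariantly with a subset of $\HH^2\times\RR$. Areas will be measured in the metric of $\HH^3$. The product metric of $\HH^2\times\RR$ serves only for a topological argument.

A map is \emph{straight} on a triangle, possibly truncated at cusps, if its lift sends the triangle either injectively into a geodesic triangle of $\HH^3$ or into a geodesic. Ideal vertices are allowed.

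\begin{lem}\label{straight}
There is a continuous map $G\colon Y\to S\times\RR$ with an equivariant lift $\tilde G\colon\tilde Y\to\HH^2\times\RR$ such that:
\begin{enumerate}
\item $\tilde G$ moves points a bounded distance in the product metric;
\item $G^{-1}(U)$ is covered by triangles with disjoint interiors on which $G$ is straight. There are $n$ of them in the surface, at most $C\ell_\sigma(a)+k$ in the upper annulus, and at most $C\ell_\sigma(b)+k$ in the lower annulus.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ is closed, map the vertices of the lifted triangulation equivariantly to $\HH^3$. Otherwise send each ideal vertex to the fixed point of the corresponding parabolic subgroup; distinct vertices have distinct images because $\phi$ is faithful. In the hyperboloid models, represent the vertices and their images equivariantly by future-pointing vectors. This is possible for ideal vertices too, since a parabolic fixes the null vectors over its fixed point. Extend linearly over the cone on each triangle and projectivize. We obtain an equivariant map $F\colon\HH^2\to\HH^3$ which is straight on each triangle and takes geodesic segments in a triangle to geodesic segments.

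For each cusp, take a horoball $H$ at its parabolic fixed point whose projection misses $U$. A sufficiently small horodisc $D$ at the corresponding vertex misses the lifts of $a$ and $b$, and both $F(D)$ and $D\times\{0\}$ lie in $H$. As $H$ is convex, we can alter $F$ on $D$, equivariantly and within $H$, so that it is the inclusion on a smaller horodisc. We truncate the triangles along these horodiscs $D$. This defines $G$ on the surface.

The loop $G(a\times\{0\})$ is a polygon with at most $C\ell_\sigma(a)$ sides. It is freely homotopic to the polygon $P$ given by Definition \ref{upper}. Lift the two polygons to broken lines invariant under the stabilizer of a lift $l$ of $a$. Triangulate $l\times[0,\frac12]$ invariantly, with one triangle for each side of either broken line, and map these triangles straight so as to join the first line to the second. On $a\times[\frac12,1]$ let $G$ be a homotopy in $\overline M\setminus U$ from $P$ to $a\times\{1\}$, and on $a\times[1,\infty)$ let it be the inclusion. Treat the lower annulus in the same way. Then (2) holds.

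The displacement of $\tilde G$ descends to a continuous function on $Y$. This function vanishes near the cusps and is independent of the height $t$ for $|t|\ge1$, so it is bounded.
\end{proof}

Pull back the hyperbolic area to each of the straight triangles, and extend it by zero to a measure $\omega$ on $Y$ and on $\tilde Y$. Each triangle has mass at most $\pi$. For a Borel set $E\subset\tilde Y$ put
\[
A(E)=\omega\bigl(E\cap\tilde G^{-1}(V)\bigr).
\]
This is the area, counted with multiplicity, of the part of $\tilde G(E)$ inside the tube $V$. We now bound it from above and from below.

\begin{lem}\label{above}
Suppose that $E$ lies over one of the three parts of $Y$, that this part has $p$ straight triangles, and that the sets $c^jE$, $j\in\mathbf{Z}$, are pairwise disjoint. Then $A(E)\le m\pi p$.
\end{lem}

\begin{proof}
Let $y\in\tilde Y$. If $gy\in E\cap\tilde G^{-1}(V)$ for some $g\in\pi_1(S)$, then $\tilde G(y)\in\phi(g)^{-1}V$. By Lemma \ref{overlap}, such elements $g$ lie in at most $m$ cosets $\langle c\rangle g$. By the hypothesis on $E$, each coset contains at most one of them. So the projection of $E\cap\tilde G^{-1}(V)$ to $Y$ is at most $m$ to one, and its image has mass at most $\pi p$.
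\end{proof}

\begin{lem}\label{below}
Let $l$ be a lift of $a$ and $l'$ a lift of $b$ which are disjoint and both cross $\tilde c$. Let $R\subset\HH^2$ be the closed region between them. Then the wall
\[
W=\bigl(l\times[0,\infty)\bigr)\cup\bigl(R\times\{0\}\bigr)\cup\bigl(l'\times(-\infty,0]\bigr)
\]
satisfies $A(W)\ge3$.
\end{lem}

\begin{proof}
In cylindrical coordinates about the axis of $\phi(c)$, the metric of $V$ is
\[
d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,du^2,\qquad \rho\le1 .
\]
Forgetting $u$ is a $1$--Lipschitz map from $V$ onto a hyperbolic disc of area $2\pi(\cosh1-1)>3$. It therefore suffices to show that $\tilde G(W)$ meets every fibre $\zeta$ of this map.

The wall is a properly embedded plane in $\HH^2\times\RR$. The line $\zeta_0=\tilde c\times\{1\}$ crosses it transversely at exactly one point, and the distance from $W$ tends to infinity along both ends of $\zeta_0$. Rescaling the coordinate $u$ gives a $\langle c\rangle$--equivariant map $V\to\zeta_0$. Since $V/\langle c\rangle$ is compact, this map moves points a bounded distance in the product metric, and it restricts to a homeomorphism $\zeta\to\zeta_0$.

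Thus the straight-line homotopies in $\HH^2\times\RR$ from $\zeta_0$ to $\zeta$, and from the inclusion of $W$ to $\tilde G|_W$, both have tracks of bounded length. During these homotopies, the pairs of points in $W\times\zeta_0$ with the same image stay in a compact set. The intersection number modulo $2$ is therefore unchanged, and $\tilde G(W)$ meets $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a_i,b_i,r_i,s_i,\mu',\nu'$ from Lemma \ref{curves}, and fix an integer $N>m\pi n$. We choose first some boxes of geodesics, then the metric, and last the index $i$.

The common support of $\mu'$ and $\nu'$ crosses $c$ in uncountably many points. Hence its lift has leaves $g_1,\dots,g_{2N}$, none sharing an endpoint with another leaf, such that $g_1,\dots,g_{2N},cg_1$ are distinct and cross $\tilde c$ in this order. Choose small open intervals about their $4N$ endpoints, such that all the $\langle c\rangle$--translates of these intervals are pairwise disjoint. Let $Q_j$ be the open set of geodesics joining the two intervals at the ends of $g_j$. Geodesics taken from different sets $c^qQ_j$ are then disjoint, and cross $\tilde c$ in the same order as the leaves $c^qg_j$. This depends only on the order of endpoints, so it holds for every hyperbolic metric.

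Each $g_j$ lies in the support of both measures, so there is $\delta>0$ with $\mu'(Q_j)>\delta$ and $\nu'(Q_j)>\delta$ for all $j$. By weak convergence, for large $i$,
\begin{equation}\label{many}
\text{each $Q_j$ contains at least $\delta/r_i$ lifts of $a_i$ and at least $\delta/s_i$ lifts of $b_i$.}
\end{equation}

Apply Lemma \ref{shrink} to $\mu'+\nu'$, which is a measure on the same support. We get a metric $\sigma=h^*\sigma_0$ for which $m\pi C\ell_\sigma(\mu')<\delta$ and $m\pi C\ell_\sigma(\nu')<\delta$. Since $r_i\to0$ and $r_i\ell_\sigma(a_i)\to\ell_\sigma(\mu')$, and likewise for $b_i$, we have for large $i$
\begin{equation}\label{few}
m\pi\bigl(C\ell_\sigma(a_i)+k\bigr)\le\delta/r_i,\qquad
m\pi\bigl(C\ell_\sigma(b_i)+k\bigr)\le\delta/s_i .
\end{equation}
Fix an index $i$ satisfying \eqref{many} and \eqref{few}, and construct $G$ and $A$ for this $\sigma$ and this $i$.

For odd $j$, let $E$ be the union of the half-planes $l\times[0,\infty)$, where $l$ ranges over the lifts of $a_i$ in $Q_j$. Lemma \ref{above} and \eqref{few} give $A(E)\le\delta/r_i$. By \eqref{many}, one of these lifts, say $l_j$, satisfies $A(l_j\times[0,\infty))\le1$. In the same way, for even $j$ there is a lift $l_j\in Q_j$ of $b_i$ with $A(l_j\times(-\infty,0])\le1$.

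For $j=1,\dots,N$, let $R_j$ be the region between $l_{2j-1}$ and $l_{2j}$. By Lemma \ref{below},
\[
A(R_j\times\{0\})\ge3-1-1=1 .
\]
The regions $R_1,\dots,R_N$ and all their $\langle c\rangle$--translates are pairwise disjoint. Applying Lemma \ref{above} to the union of the $R_j\times\{0\}$, we obtain $N\le m\pi n$. This contradicts the choice of $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. W. Anderson and R. D. Canary, \emph{Algebraic limits of Kleinian groups which rearrange the pages of a book}, Invent. Math. 126 (1996), 205--214.

\bibitem{Bo} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem{BBCL} J. Brock, K. Bromberg, R. Canary and C. Lecuire, \emph{Convergence and divergence of Kleinian surface groups}, J. Topol. 8 (2015); arXiv:1407.4439.

\bibitem{BBCM} J. Brock, K. Bromberg, R. Canary and Y. Minsky, \emph{Convergence properties of end invariants}, Geom. Topol. 17 (2013); arXiv:1208.3983.

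\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{It} K. Ito, \emph{Convergence and divergence of Kleinian punctured torus groups}, Amer. J. Math. 134 (2012); arXiv:math/0701342.

\bibitem{Kl} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022).

\bibitem{LM} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured laminations}, Int. Math. Res. Not. (2008).

\bibitem{Ma} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974), 383--462.

\bibitem{Oh1} K. Ohshika, \emph{Divergent sequences of Kleinian groups}, Geom. Topol. Monogr. 1 (1998), 419--450.

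\bibitem{Oh2} K. Ohshika, \emph{Divergence, exotic convergence and self-bumping in quasi-Fuchsian spaces}, arXiv:1010.0070.

\bibitem{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton University Press, 1992.

\bibitem{Th1} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980.

\bibitem{Th2} W. P. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\end{thebibliography}

\end{document}
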